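# Learning Convex Covers and Computing Envy-free Divisions from Preference Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $d$ agents covers the simplex of divisions of a rent or a cake by $d$ convex sets, the $j$-th of which contains the divisions at which she accepts share $j$. By asking agents what they accept at chosen points, we wish to find a division that is envy-free up to a perturbation of size $\varepsilon$. For general convex sets, a bound polylogarithmic in $1/\varepsilon$ was known only for rent division among three agents, where $O(\log^2(1/\varepsilon))$ queries suffice. We prove that both problems have query complexity $\Theta(\log(1/\varepsilon))$ for every constant $d$.

The two problems separate as $d$ grows. Rent can be divided with $O(d^3\log(d/\varepsilon))$ queries. For cake, the deterministic and randomised query complexities are $2^{\Theta(d)}\log(1/\varepsilon)$ for all $\varepsilon\le\gamma/d^2$, where $\gamma>0$ is an absolute constant. The same bound holds for Gale's rainbow KKM theorem with convex sets.

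**Keywords:** Query protocol, envy-free division, KKM lemma, convex covers

## 1 Introduction

The classical existence theorems for envy-free division ask little of the agents. A division of a rent among $d$ rooms, or of a cake into $d$ intervals, is a point of a simplex. An agent is described by her *preference sets*, which record where she accepts each share. If these sets are closed, cover the simplex and satisfy a boundary condition, then at some point all agents accept different shares [8, 19].

At this level of generality, an $\varepsilon$-approximate solution costs a number of queries polynomial in $1/\varepsilon$ [4, 15]. Grebennikov, Isaeva, Malyutin, Mikhailov and Musin [11] looked for conditions under which logarithmically many queries suffice, and proposed convexity of the preference sets. Convexity says that an agent who accepts a share at two divisions also accepts it at every division between them. They obtained $O(\log^2(1/\varepsilon))$ queries for rent division with $d=3$. To our knowledge, the case of four or more agents has remained open, as has the correct order of growth for three.

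We resolve the problem for every $d$, using an idea that Goldberg and Marmolejo-Cossío [10] introduced for bimatrix games. Points with a common label may be replaced by their convex hull. Once these hulls are dense enough, a fixed-point theorem applied to the hulls yields an approximate solution of the unknown instance. Our main algorithmic task is to make the hulls dense when the underlying sets overlap and have curved boundaries.

### 1.1 Further details

For rent division we use at most $3d^3\ln(12d/\varepsilon)$ queries (Theorem 1), and for cake division at most $3d^3 4^d\ln(6d/\varepsilon)$ (Theorem 2). Both algorithms are deterministic and interview each agent separately. A query returns just one acceptable share, which may be chosen adversarially.

The algorithms search in a dual space. If several hulls do not nearly meet on a face of the simplex, then a convex body of linear certificates proves this. We choose queries that remove a constant fraction of one such body, whatever the answer. For cake, a topological argument shows that such a query exists until the hulls are dense.

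The exponential factor for cake is unavoidable, and it multiplies the logarithm: $2^{\Omega(d)}\log(1/\varepsilon)$ queries are necessary (Theorem 5). The proof uses the fact that two overlapping convex sets can store an arbitrary real number at each vertex of a hypercube.

### 1.2 Related Work

For arbitrary preferences and constant $d\geq 3$, Deng, Qi and Saberi [4] determine the query complexity of cake division to be $\Theta(\varepsilon^{-(d-2)})$. Lock, Qiu and Teytelboym [15] study the search problem of Gale's theorem, and show that it needs $\mathrm{poly}(1/\varepsilon)$ queries for $d\ge4$. Polylogarithmic bounds are known for monotone valuations with four agents [13] and five agents [5, 16]. That assumption is incomparable with convexity, and our lower bounds concern preference sets rather than valuations.

The closest earlier work is [11]. Besides the three-agent bound, it gives logarithmic bounds for all $d$ when each preference set is a halfspace parallel to a facet. Our rent algorithm borrows its plan of finding an approximate indifference point for each agent and then combining these points.

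Goldberg and Marmolejo-Cossío [10] learn a partition of an $m$-simplex into a constant number of polytopes with $O(\log^m(1/\varepsilon))$ queries, for constant $m$. They search over cross-sections, and their analysis counts the vertices of the partition. A cover by general convex sets has no such finite description.

We use several other known techniques. Cutting through centroids is the method of Levin and Newman, which rests on Grünbaum's inequality [12]. Papadimitriou and Roughgarden [17] run a cutting-plane method on an infeasible dual and obtain cuts from stationary distributions, as we do in Lemma 3. Lemma 5 adapts the usual proof of the nerve theorem; related finite descriptions of covers by two or three convex sets appear in [14]. Our lower bounds use generalised circuits and sampling in the manner of [2, 3], and circuits with oracle gates appear in [1]. The hard problems we reduce from are those of [6] and [9].

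## 2 Preliminaries and Notation

Throughout, $d\ge2$ and $0<\varepsilon\le1$. Let $\Delta=\{x\in\mathbb R^d_{\ge0}:\sum_jx_j=1\}$, with vertices $e_1,\dots,e_d$. For non-empty $J\subseteq[d]$, let $\Delta_J$ be the face spanned by $\{e_j:j\in J\}$, and let $F_j=\{x\in\Delta:x_j=0\}$. For closed $P\subseteq\Delta$, let $P^\varepsilon$ be the set of points of $\Delta$ within $\ell_\infty$ distance $\varepsilon$ of $P$. It is closed, and it is convex if $P$ is.

**Definition 1 (Convex Instances).** A *convex instance* consists of closed convex sets $A_{ij}\subseteq\Delta$, for $i,j\in[d]$, such that $\bigcup_jA_{ij}=\Delta$ for every agent $i$.

- It is a *rent instance* if $F_j\subseteq A_{ij}$ for all $i,j$: a free room is always acceptable.
- It is a *cake instance* if $F_j\cap A_{ij}=\emptyset$ for all $i,j$: an empty piece is never acceptable.

**Definition 2 ($\varepsilon$-fair Points [11]).** A point $x\in\Delta$ is *$\varepsilon$-fair* if there is a permutation $\pi$ of $[d]$ with $x\in A_{i\pi(i)}^\varepsilon$ for all $i$.

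### 2.1 Query Oracle Models

**Definition 3 (Label and Membership Queries).** A *label query* $(i,x)$ returns an arbitrary $j$ with $x\in A_{ij}$. A *membership query* $(i,j,x)$ returns whether $x\in A_{ij}$.

These are the minimal and binary modes of [11]. A label query can be simulated by $d-1$ membership queries. We count only queries, in the worst case. Randomised algorithms must succeed with probability at least $2/3$.

### 2.2 Empirical Polytopes and KKM Covers

While interviewing one agent we drop the index $i$.

**Definition 4 (Empirical Polytopes [10]).** The *empirical polytope* $\widehat P_j$ is the convex hull of the queried points that received label $j$. In a rent instance we also include $F_j$ in the hull.

By convexity, $\widehat P_j\subseteq A_j$. Closed sets $C_1,\dots,C_d$ form a *KKM cover* if $\Delta_J\subseteq\bigcup_{j\in J}C_j$ for every non-empty $J$. We use three classical facts.

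**Fact 1 (Grünbaum [12]).** A halfspace whose boundary passes through the centroid of a convex body contains at most a $1-1/e$ fraction of its volume.

**Fact 2 (a standard form of Brouwer's theorem).** A continuous map from a simplex to itself that sends every face into itself is surjective.

**Fact 3 (Gale [8]).** If $(C_{i1},\dots,C_{id})$ is a KKM cover for each $i\in[d]$, then $\bigcap_iC_{i\pi(i)}\neq\emptyset$ for some permutation $\pi$.

## 3 Binary Search on Certificates

When $d=2$, the empirical polytopes are two intervals, and binary search queries the midpoint of the gap between them. The gap can be read as the set of thresholds that separate the intervals. In higher dimensions we replace thresholds by tuples of linear functions, and the midpoint by a centroid.

### 3.1 Necessary Machinery

**Definition 5 (Witnesses and Certificates).** Let $S,J\subseteq[d]$ be non-empty. A *witness* for the pair $(S,J)$ is a point of $\Delta_J\cap\bigcap_{j\in S}\widehat P_j^\varepsilon$. The pair is *unwitnessed* if it has none. Its *certificate body* $K(S,J)$ is the set of tuples $a=(a_j)_{j\in S}$ of vectors $a_j\in[-3,3]^d$ such that
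$$a_j\cdot y\ge0\quad(j\in S,\ y\in\widehat P_j),\qquad\qquad\sum_{j\in S}a_{jk}\le0\quad(k\in J).$$

Certificate bodies are compact and convex, and they only shrink as queries are made.

**Lemma 1.** *If $(S,J)$ is unwitnessed, then $K(S,J)$ contains a cube of side $\varepsilon/d$.*

*Proof.* It suffices to find $b_j\in[-2,2]^d$, for $j\in S$, with $b_j\cdot y\ge0$ on $\widehat P_j$ and $\sum_jb_{jk}\le-\varepsilon$ for $k\in J$. Indeed, increasing each coordinate of $b$ by any amount in $[0,\varepsilon/d]$ then gives a point of $K(S,J)$.

If some $\widehat P_j$ with $j\in S$ is empty, take $b_j=-\mathbf 1$ and let the other vectors be zero.

Otherwise, $\sum_{j\in S}\|y_j-p\|_1>\varepsilon$ for all $p\in\Delta_J$ and $y_j\in\widehat P_j$. By compactness and the minimax theorem, there are $u_j\in[-1,1]^d$ such that
$$\sum_{j\in S}u_j\cdot(y_j-p)>\varepsilon$$
for all such $p$ and $y_j$. Let $\alpha_j=\min_{y\in\widehat P_j}u_j\cdot y\in[-1,1]$ and $b_j=u_j-\alpha_j\mathbf 1$. Then $b_j\cdot y\ge0$ on $\widehat P_j$. Taking each $y_j$ to be a minimiser and $p=e_k$ gives $\sum_jb_{jk}<-\varepsilon$ for $k\in J$. ∎

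For an unwitnessed pair, write $c^{S,J}=(c^{S,J}_j)_{j\in S}$ for the centroid of $K(S,J)$.

**Definition 6 (Cuts).** A query at $x$ with answer $j$ *cuts* $(S,J)$ if $j\in S$ and, just before the query, the pair is unwitnessed and $c_j^{S,J}\cdot x\le0$.

**Lemma 2.** *Each pair is cut at most $3d^2\ln(6d/\varepsilon)$ times.*

*Proof.* After a cut, every remaining certificate satisfies $a_j\cdot x\ge0\ge c_j^{S,J}\cdot x$, where $c^{S,J}$ is the old centroid. By Fact 1, the volume is multiplied by at most $1-1/e$. Let $D=|S|d\le d^2$. The pair is unwitnessed just before its $T$-th cut, so Lemma 1 gives
$$(\varepsilon/d)^D\le6^D(1-1/e)^{T-1}.$$
Hence $T\le1+2.2\,d^2\ln(6d/\varepsilon)\le3d^2\ln(6d/\varepsilon)$. ∎

### 3.2 Warm-up: Identical Agents

If all agents have the same preference sets, a single certificate body is enough.

**Proposition 1.** *For cake instances with identical agents, $3d^2\ln(6d/\varepsilon)$ label queries suffice to find an $\varepsilon$-fair point.*

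*Proof.* A witness for $([d],[d])$ is $\varepsilon$-fair. Suppose there is none, let $c=c^{[d],[d]}$, and put
$$O_j=\{x\in\Delta:x_j>0,\ c_j\cdot x>0\}.$$
These sets have no common point, since $\sum_jc_j\cdot x\le0$ on $\Delta$. If they covered $\Delta$, normalising the vector $(\mathrm{dist}(x,\Delta\setminus O_j))_j$ would give a continuous map that preserves faces and misses the barycentre. This contradicts Fact 2.

So we can query a point $x$ lying in no $O_j$. The answer $j$ has $x_j>0$, and hence $c_j\cdot x\le0$. Every query is therefore a cut, and Lemma 2 applies. ∎

## 4 Rent Division with Polynomially Many Queries

We first find, for each agent, a division at which she nearly accepts every room.

**Lemma 3.** *For any agent of a rent instance, a point of $\bigcap_jA_j^\varepsilon$ can be found with $3d^2\ln(6d/\varepsilon)$ label queries.*

*Proof.* We seek a witness for $([d],[d])$. While there is none, regard the centroid as a matrix $c=(c_{jk})$. Its column sums are non-positive. Its off-diagonal entries lie in $[0,3]$, because $e_k\in F_j\subseteq\widehat P_j$ for $k\ne j$.

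Increase the diagonal to obtain a matrix $M$ with zero column sums. Then $I+M/(3d)$ is column-stochastic, so some $x\in\Delta$ has $Mx=0$. For this point, $c_j\cdot x\le(Mx)_j=0$ for every $j$. Querying $x$ is thus a cut whatever the answer, and Lemma 2 applies. ∎

These points contain all the information we need. We combine them using prices in an assignment game [18].

**Lemma 4.** *In a rent instance, suppose that for each agent $i$ we know a point $y^i\in\bigcap_jA_{ij}^\varepsilon$ with positive coordinates. Then an $\varepsilon$-fair point can be found without further queries.*

*Proof.* Choose $\pi$ to maximise $\sum_i\ln y^i_{\pi(i)}$. Duality for the assignment problem gives numbers $u_i,p_j$ with $u_i+p_j\ge\ln y^i_j$, with equality when $j=\pi(i)$. Let $x\in\Delta$ be proportional to $(\exp p_j)_j$.

Fix $i$. The index $j=\pi(i)$ minimises $x_j/y^i_j$; let $\tau\le1$ be the minimum. The vector $x-\tau y^i$ is non-negative, vanishes in coordinate $j$, and has sum $1-\tau$. Thus $x$ lies in the convex hull of $y^i$ and $F_j$, which is contained in $A_{ij}^\varepsilon$. ∎

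**Theorem 1.** *An $\varepsilon$-fair point of a rent instance can be found deterministically with at most $3d^3\ln(12d/\varepsilon)$ label queries.*

*Proof.* Apply Lemma 3 to each agent with accuracy $\varepsilon/2$. Replace each resulting point $y$ by $(1-\frac\varepsilon2)y+\frac{\varepsilon}{2d}\mathbf 1$, which is positive and within $\varepsilon/2$ of $y$. Then apply Lemma 4. ∎

## 5 Learning KKM Covers and Dividing Cake

Lemma 4 depends on the inclusion $F_j\subseteq A_{ij}$. For cake we instead learn an approximate label for every point of every face. This is an $\varepsilon$-close labelling in the sense of [10], with the added requirement that it respect the boundary.

### 5.1 Outer Sets

**Definition 7 (Outer Sets).** The *outer set* of label $j$ is
$$O_j=\{x\in\Delta:\ x_j>0,\text{ and }c_j^{S,J}\cdot x>0\text{ for every unwitnessed }(S,J)\text{ with }j\in S\}.$$

Outer sets are open in $\Delta$. They need not be close to the preference sets. However, they can meet on a face only if the corresponding empirical polytopes nearly meet there, and this is enough to transfer the covering property.

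**Lemma 5.** *If the outer sets cover $\Delta$, then $(\widehat P_1^\varepsilon,\dots,\widehat P_d^\varepsilon)$ is a KKM cover.*

*Proof.* For $v\in\Delta$, let $S(v)=\{j:v\in O_j\}$, which is non-empty, and let $J(v)$ be the support of $v$. The pair $(S(v),J(v))$ has a witness. Otherwise its centroid $c$ would satisfy
$$0<\sum_{j\in S(v)}c_j\cdot v=\sum_{k\in J(v)}v_k\sum_{j\in S(v)}c_{jk}\le0.$$

By the Lebesgue number lemma, $\Delta$ has a triangulation in which every cell lies inside some outer set. For each vertex $v$ of the triangulation, let $g(v)$ be a witness for $(S(v),J(v))$. Extend $g$ affinely on each cell. Since $g(v)\in\Delta_{J(v)}$, the map $g$ sends every face of $\Delta$ into itself. Applying Fact 2 to each face gives $g(\Delta_J)=\Delta_J$.

Now let $x\in\Delta_J$, and write $x=g(z)$ with $z\in\Delta_J$. Choose a cell containing $z$ and an outer set $O_j$ containing that cell. Then $z_j>0$, so $j\in J$. Every vertex $v$ of the cell has $j\in S(v)$, and so $g(v)\in\widehat P_j^\varepsilon$. By convexity, $x\in\widehat P_j^\varepsilon$. ∎

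### 5.2 Specification of the Algorithm and Query Usage

> **Algorithm 1** (Certificate Binary Search)
>
> **Input:** $d$, $\varepsilon$, and label queries to a cake instance.
>
> **Output:** an $\varepsilon$-fair point.
>
> 1. For each agent $i$, start with empty polytopes $\widehat P_{i1},\dots,\widehat P_{id}$. While some $x\in\Delta$ lies in none of her outer sets, query $(i,x)$ and update her empirical polytopes, certificate bodies and outer sets.
> 2. Return a point of $\bigcap_i\widehat P_{i\pi(i)}^\varepsilon$, for some permutation $\pi$.

**Theorem 2.** *Algorithm 1 finds an $\varepsilon$-fair point of a cake instance with at most $3d^34^d\ln(6d/\varepsilon)$ label queries.*

*Proof.* Suppose a query at $x$ returns $j$. Then $x_j>0$ and $x\notin O_j$, so the query cuts some pair. There are fewer than $4^d$ pairs. By Lemma 2, each agent answers at most $4^d\cdot3d^2\ln(6d/\varepsilon)$ queries.

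After step 1, Lemma 5 shows that the sets $\widehat P_{ij}^\varepsilon$ form a KKM cover for each $i$. By Fact 3, the point required in step 2 exists. Finding it needs no queries, since these sets are known polytopes. It is $\varepsilon$-fair because $\widehat P_{ij}\subseteq A_{ij}$. ∎

The boundary condition was used only to ensure that the answer at $x$ lies in the support of $x$. For arbitrary convex KKM covers, such an answer can be found with $d-1$ membership queries. Hence $2^{O(d)}\log(2/\varepsilon)$ membership queries also solve the convex case of the Rainbow-KKM problem of [15].

## 6 Convex Circuits

We now show that cake instances can carry out computations.

**Definition 8 (Convex Circuits).** A *convex circuit* has gates $t\in[N]$. Gate $t$ consists of a convex function $L_t$ and a concave function $U_t$ on $[0,1]^N$ with $0\le L_t\le U_t$. Both functions are independent of coordinate $t$ and are $\Lambda_t$-Lipschitz in $\ell_\infty$, for a specified $\Lambda_t\ge1$. A *$\delta$-solution* is a point $z\in[0,1]^N$ with
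$$\min\{1,L_t(z)\}-\Lambda_t\delta\le z_t\le U_t(z)+\Lambda_t\delta\qquad\text{for all }t.$$

**Lemma 6.** *Let $d\ge4N$ and $\varepsilon\le1/(64d)$. Every convex circuit with $N$ gates and all $U_t\le B$ gives rise to a cake instance with $d$ agents that has the following properties.*

1. *Each agent's sets depend only on $d,N,B,\varepsilon$ and one gate $t$. A membership query to her is decided by at most one test $L_t(z)\le\tau$ or $U_t(z)\ge\tau$, where $z$ and $\tau$ are computed from the query.*
2. *A map depending only on $d,N,B$ sends every $\varepsilon$-fair point to a $64d\varepsilon$-solution.*

*Proof.* Call pieces $N+1,\dots,d$ *reference pieces*, and let $\bar x$ be their average size. Put
$$\mu=\frac1{2(N+B)},\qquad r(x)=\bar x+\mu,\qquad w(x)=\frac{(x_1,\dots,x_N)}{r(x)},\qquad\rho=16d\varepsilon\le\tfrac14 .$$

Divide the agents into $N$ groups of size at least four. Group $t$ has two *gate agents*, with thresholds $(L,U)=(L_t+2\rho,\,U_t+2\rho)$. Its other members are *cap agents*, with $L=U=1-2\rho$. Writing $w=w(x)$, an agent of group $t$ accepts:

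- piece $s\in[N]\setminus\{t\}$ when $w_s\ge1$;
- piece $t$ when $w_s\le1$ for all $s\ne t$, and $w_t\ge L(w)$;
- reference piece $j$ when $w_s\le1$ for all $s\ne t$, $w_t\le U(w)$, and $x_j\ge\bar x$.

The thresholds are defined wherever they are used, since they ignore $w_t$.

We check that this is a cake instance. The map $w$ is linear-fractional with positive denominator, so preimages of closed convex sets are closed and convex. The sets cover $\Delta$, since $L\le U$ and some reference piece has size at least $\bar x$. An accepted piece in $[N]$ is non-empty, since $L>0$. If an empty reference piece were accepted, then $\bar x=0$, which gives the contradiction $1=\mu\sum_sw_s\le\mu(N+B)=\frac12$. Property 1 is immediate from the construction.

For property 2, let $x$ be $\varepsilon$-fair. Choose $x^i\in A_{i\pi(i)}$ within $\varepsilon$ of $x$, and put $w^i=w(x^i)$. There are at least $3N$ reference pieces and only $2N$ gate agents. So some cap agent receives a reference piece. Her point $x^*$ satisfies $w(x^*)\le\mathbf 1$, and therefore $1\le d\,r(x^*)$.

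Every $x'\in\Delta$ within $2\varepsilon$ of $x^*$ now has $r(x')\ge1/(2d)$, and
$$|w_s(x')-w_s(x^*)|=\frac{|x'_s-x^*_s-w_s(x^*)(r(x')-r(x^*))|}{r(x')}\le8d\varepsilon .$$
Thus $w(x)$ and all the $w^i$ are within $\rho$ of one another.

Let $Z=\{s\in[N]:w^i_s\ge1\text{ for some agent }i\}$. A cap agent $i$ of a group $s\in Z$ has $w^i_s\ge1-\rho>1-2\rho$, so she does not receive a reference piece. She receives either $s$ or a piece $s'$ with $w^i_{s'}\ge1$, and both lie in $Z$. At least $2|Z|$ agents therefore receive pieces in $Z$, which forces $Z=\emptyset$.

It follows that every $w^i$ lies in $[0,1)^N$, and that an agent of group $t$ receives either piece $t$ or a reference piece. Define $z_s=\min\{1,w_s(x)\}$; then $z$ is within $\rho$ of every $w^i$. One of the two gate agents of group $t$ receives a reference piece, so
$$z_t\le U_t(z)+(\Lambda_t+3)\rho.$$
Piece $t$ goes to a member of group $t$, so
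$$z_t\ge\min\{1,L_t(z)\}-(\Lambda_t+3)\rho.$$
Finally, $(\Lambda_t+3)\rho\le\Lambda_t\cdot64d\varepsilon$. ∎

Although gates must be non-negative, they can simulate any truncated affine function. Write $\operatorname{clip}(a)=\min\{1,\max\{0,a\}\}$. The *weight* of an affine function is the sum of the absolute values of its coefficients, including the constant term.

**Lemma 7.** *Let $\ell$ be affine with weight at most $\lambda$, where $\lambda\ge1$. A gate $y$ and one new auxiliary gate can enforce $|y-\operatorname{clip}(\ell)|\le2\lambda\delta$ in every $\delta$-solution. The function $\ell$ may depend on $y$.*

*Proof.* Give the auxiliary gate $u$ the functions $L=U=1-\ell/\lambda\in[0,2]$, with $\Lambda=1$. Give $y$ the functions $L=U=\lambda(1-u)\in[0,\lambda]$, with $\Lambda=\lambda$. In a $\delta$-solution, $|u-\min\{1,1-\ell/\lambda\}|\le\delta$. Hence $\lambda(1-u)$ is within $\lambda\delta$ of $\max\{0,\ell\}$. Also, $y$ is within $\lambda\delta$ of $\min\{1,\lambda(1-u)\}$. ∎

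We denote this construction by $y\leftarrow\operatorname{clip}(\ell)$.

## 7 Query Lower Bounds

Throughout this section $\delta=64d\varepsilon$. We begin with an elementary bound.

**Lemma 8.** *For constant $d$ and sufficiently small $\varepsilon$, both rent and cake instances require $\Omega(\log(1/\varepsilon))$ queries of either kind, even with randomisation.*

*Proof.* For $a\in\Delta$ with positive coordinates, take $A_{ij}=\{x:x_j\le a_j\}$ for rent, or $A_{ij}=\{x:x_j\ge a_j\}$ for cake. Every $\varepsilon$-fair point is within $(d-1)\varepsilon$ of $a$. Draw $a$ uniformly from $\Omega(1/(d\varepsilon))$ points at pairwise distance at least $2d\varepsilon$. For fixed random bits, a $T$-query algorithm has at most $d^T$ outputs, and each is correct for at most one choice of $a$. ∎

### 7.1 Polynomial Precision

We use a theorem on two-party communication.

**Fact 4 (Ganor, Karthik and Pálvölgyi [9]).** There are constants $\lambda\ge1$ and $\alpha>0$ with the following property. Let $k$ be even, and give two players functions $f_A,f_B:[0,1]^k\to[0,1]^{k/2}$, one each, that are $\lambda$-Lipschitz in $\ell_\infty$. Put $f=(f_A,f_B)$. Finding $y$ with $\|f(y)-y\|_\infty\le\alpha$ has randomised communication complexity $2^{\Omega(k)}$.

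**Theorem 3.** *There is a constant $\gamma>0$ such that, for large $d$ and $\varepsilon\le\gamma/d^2$, cake instances require $2^{\Omega(d)}$ queries of either kind, even with randomisation.*

*Proof.* Let $q=\lceil2\lambda/\alpha\rceil$. The circuit has gates $y_1,\dots,y_k$, together with
$$b_{im}\leftarrow\operatorname{clip}(qy_i-m+1)\qquad(i\in[k],\ m\in[q]).$$
Thus $N=k(2q+1)$, and we may take $B=2q$. Choose the largest even $k$ with $4N\le d$.

For $v\in\{0,1\}^{k\times q}$, let $Y(v)\in[0,1]^k$ be its vector of row averages. The functions $L_i(b)$ and $U_i(b)$ of gate $y_i$ are the minimum and maximum of $\mathbb E[f_i(Y(V))]$ over random $V\in\{0,1\}^{k\times q}$ with mean $b$. They take values in $[0,1]$, and mixing distributions shows that $L_i$ is convex and $U_i$ is concave.

Given $V$ with mean $b$, randomly flipping coordinates produces $V'$ with any prescribed mean $b'$ and $\Pr[V\ne V']\le\|b-b'\|_1$. Both functions are therefore $kq$-Lipschitz in $\ell_\infty$.

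Consider a $\delta$-solution, and let $b^*_{im}=\operatorname{clip}(qy_i-m+1)$. Lemma 7 gives $\|b-b^*\|_\infty\le4q\delta$. Row $i$ of $b^*$ has sum $qy_i$ and at most one fractional entry. Hence every $V$ with mean $b^*$ satisfies $\|Y(V)-y\|_\infty\le1/q$ almost surely. It follows that $L_i(b^*)$ and $U_i(b^*)$ are within $\alpha/2$ of $f_i(y)$, and
$$|y_i-f_i(y)|\le\alpha/2+4kq^2\delta+kq\delta .$$
This is at most $\alpha$ if $\gamma$ is small enough.

In the instance of Lemma 6, each agent's sets are known to one of the players. Using shared random bits, the players simulate each query with $O(\log d)$ bits of communication. Since $k=\Theta(d)$, Fact 4 completes the proof. ∎

### 7.2 Paying for Every Digit

For very small $\varepsilon$, we hide each colour of a Sperner instance behind its own binary search. A *cell* of $\mathbb Z^2$ is a triple $\{p,\,p+(\sigma,0),\,p+(0,\sigma)\}$ with $\sigma=\pm1$.

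**Fact 5 (Friedl, Ivanyos, Santha and Verhoeven [6]).** Let $\chi$ colour $\{v\in\mathbb Z_{\ge0}^2:v_1+v_2\le n\}$ with $\{0,1,2\}$. Suppose that $\chi(v)\ne i$ when $v_i=0$, for $i=1,2$, and that $\chi(v)\ne0$ when $v_1+v_2=n$. Finding a trichromatic cell requires $\Omega(\sqrt n)$ randomised queries to $\chi$.

The following gate stores the hidden data.

**Lemma 9.** *For every $\psi:\{0,1\}^{2k}\to[0,1]$ there is a gate with $2k$ inputs $b$ that has the following properties.*

1. *If $\|b-v\|_\infty\le\xi$ for a Boolean vector $v$ in a $\delta$-solution, then the gate's value is within $4k(\xi+\delta)$ of $\psi(v)$.*
2. *Each test $L(b)\le\tau$ or $U(b)\ge\tau$ is decided by comparing at most one value $\psi(v)$ with a number. Both $v$ and that number are determined by $b$ and $\tau$.*

*Proof.* Take
$$L(b)=\max\Big\{0,\max_v\big(\psi(v)-2\|b-v\|_1\big)\Big\},\qquad U(b)=\min\Big\{1,\min_v\big(\psi(v)+2\|b-v\|_1\big)\Big\}.$$
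For Boolean $v$, the function $\|b-v\|_1$ is affine on the cube. Thus $L$ is convex, $U$ is concave, and we may take $\Lambda=4k$.

At most one $v$ has $\|b-v\|_1<\frac12$, and no other $v$ affects either function. This proves property 2. It also proves $L\le U$: either $L(b)\le\psi(v)\le U(b)$ for that $v$, or $L(b)=0$ and $U(b)=1$. Property 1 follows from $L(b)\ge\psi(v)-4k\xi$ and $U(b)\le\psi(v)+4k\xi$. ∎

**Theorem 4.** *For large $d$ and $\varepsilon\le2^{-d}$, cake instances require $\Omega(2^{d/800}\log(1/\varepsilon))$ membership queries, even with randomisation.*

*Proof.* Set
$$k=\lfloor d/400\rfloor,\qquad n=2^k-1,\qquad G=40\cdot2^k,\qquad H=\lfloor\varepsilon^{-1/2}\rfloor,\qquad\xi=4G\delta .$$
Since $\varepsilon\le2^{-d}$, for large $d$ we have
$$3\cdot2^k\xi\le\frac1{2G},\qquad32kH\xi+8H\delta\le0.001,\qquad6n\delta<0.01.\tag{1}$$

Take $\chi$ as in Fact 5, and extend it to $\{0,\dots,n\}^2$ by colour $1$. Colour $0$ is then absent whenever $v_1+v_2\ge n$, so no new trichromatic cell appears. Identify grid points with their binary representations in $\{0,1\}^{2k}$. Draw independent uniform values $h(v)\in\{0,\dots,H-1\}$, and define
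$$\psi(v)=\frac{h(v)}H,\qquad\psi_j(v)=\frac{h(v)+\frac12\mathbf 1[\chi(v)=j]}H\quad(j=0,1,2).$$

*The circuit.* Two gates $y_1,y_2$ represent a position. For $s=0,\dots,9$, let
$$t_{s1}=ny_1+\frac{s+1/2}{10},\qquad t_{s2}=ny_2+1-\frac{s+1/2}{10},\qquad v^s=(\lfloor t_{s1}\rfloor,\lfloor t_{s2}\rfloor).$$
We call $v^s$ a *sample*. For each of the twenty affine functions $t=t_{si}$, add gates that extract its binary digits:
$$u_0\leftarrow\operatorname{clip}(t/2^k),\qquad b_m\leftarrow\operatorname{clip}\big(\tfrac12+G(u_{m-1}-\tfrac12)\big),\qquad u_m\leftarrow\operatorname{clip}(2u_{m-1}-b_m)\quad(m\in[k]).$$

For each $s$, feed its $2k$ digits into four gates from Lemma 9, with tables $\psi,\psi_0,\psi_1,\psi_2$. Call their values $\theta_s,\theta_{s0},\theta_{s1},\theta_{s2}$. Add *votes*
$$a_{sj}\leftarrow\operatorname{clip}(2H(\theta_{sj}-\theta_s)),$$
and write $p_j=\frac1{10}\sum_sa_{sj}$. Close the circuit with
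$$y_i\leftarrow\operatorname{clip}(y_i+p_0-p_i)\qquad(i=1,2).$$
There are $N=80k+144$ gates, so $4N\le d$ for large $d$. We may take $B=\max\{2G,4H\}$. Only the table gates depend on $\chi$ and $h$.

*Most samples vote correctly.* Fix a $\delta$-solution. Call $s$ *good* if $t_{s1}$ and $t_{s2}$ are both at distance at least $1/40$ from the integers. In each coordinate the fractional parts are spaced by $1/10$, so at least eight indices are good.

Let $t$ be a coordinate of a good index. Let $u^*_m$ be the fractional part of $2^{m-k}t$, and let $b^*_m$ be the $m$-th binary digit of $t/2^k$. Goodness implies $|u^*_{m-1}-\frac12|\ge1/G$ for $m\in[k]$. Each extraction step has weight at most $2G$, and hence error at most $\xi$.

We claim that $|u_m-u^*_m|\le(3\cdot2^m-2)\xi$. This holds for $m=0$. If it holds for $m-1$, then (1) gives $\operatorname{clip}(\frac12+G(u_{m-1}-\frac12))=b^*_m$. Therefore $|b_m-b_m^*|\le\xi$ and
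$$|u_m-u^*_m|\le2|u_{m-1}-u^*_{m-1}|+2\xi,$$
which proves the claim.

The digits of a good index are thus within $\xi$ of those of $v^s$. By Lemma 9, its table gates have error at most $8k\xi$. By Lemma 7 and (1),
$$\big|a_{sj}-\mathbf 1[\chi(v^s)=j]\big|\le0.001 .$$
Some colour occurs at three good indices, so some $p_j\ge0.299$. A colour that occurs at no sample has $p_j\le0.201$.

*The samples form a trichromatic cell.* Each $y_i$ is within $6\delta$ of $\operatorname{clip}(y_i+p_0-p_i)$. Using (1), we obtain two implications.

- If $p_0-p_i>0.01$, then $y_i\ge1-6\delta$. All samples then have $i$-th coordinate $n$, so colour $0$ is absent and $p_0\le0.201$.
- If $p_i-p_0>0.01$, then $y_i\le6\delta$. All samples then have $i$-th coordinate $0$, so colour $i$ is absent and $p_i\le0.201$.

Since some $p_j\ge0.299$, the second implication gives $p_0\ge0.289$. The first then gives $p_1,p_2\ge0.279$. Hence all three colours occur among the samples.

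As $s$ increases, the first coordinate of $v^s$ rises by one at most once, and the second falls by one at most once. Three distinct samples therefore form a cell. By Lemma 6, this cell can be computed from any $\varepsilon$-fair point without queries.

*Few colours are revealed.* Suppose an algorithm solves the cake instance with $T$ membership queries. To solve the Sperner instance, we draw $h$ ourselves and simulate it.

By Lemmas 6 and 9, a query that depends on the tables is decided by comparing a table entry at one point $v$ with a known number $\tau$. Every entry at $v$ lies in $[h(v)/H,(h(v)+1)/H)$. So comparing $h(v)$ with $\lfloor H\tau\rfloor$ decides the query unless these integers are equal. In that case we record a *hit* at $v$ and read $\chi(v)$, if it is not already known.

Fix $\chi$ and the algorithm's random bits. The run is determined by the outcomes of at most $T$ three-way comparisons, so there are at most $3^T$ runs. A run with hits at $R$ distinct points prescribes $R$ values of $h$, and so has probability at most $H^{-R}$. For
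$$R=\lceil(T+2)/\log_3H\rceil,$$
the probability of hitting $R$ distinct points is therefore at most $1/9$. We abort if this happens.

With at most $R+3$ colour queries, we have found and verified a trichromatic cell with probability at least $5/9$. Two independent attempts succeed with probability above $2/3$. Fact 5 gives $R=\Omega(2^{k/2})$, and hence $T=\Omega(2^{k/2}\log H)$, as required. ∎

The two precision regimes now combine into a single bound.

**Theorem 5.** *There are absolute constants $\gamma,\kappa>0$ such that the following holds for all $d\ge2$ and $0<\varepsilon\le\gamma/d^2$. With either kind of query, the deterministic and randomised query complexities of finding an $\varepsilon$-fair point of a cake instance lie between*
$$\kappa\,2^{\kappa d}\log(1/\varepsilon)\qquad\text{and}\qquad3d^44^d\ln(6d/\varepsilon).$$

*Proof.* The upper bound is Theorem 2, allowing a factor $d$ for membership queries.

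For the lower bound, first let $d$ be large. If $\varepsilon\le2^{-d}$, apply Theorem 4, losing a factor $d$ for label queries. If $\varepsilon>2^{-d}$, then $\log_2(1/\varepsilon)<d$, and Theorem 3 suffices. Lemma 8 handles the finitely many remaining values of $d$, after decreasing $\gamma$ and $\kappa$. ∎

The covers in a cake instance are KKM covers. With membership queries, the same bounds therefore hold for the convex Rainbow-KKM problem.

## 8 Conclusion and Future Directions

For any constant number of agents, convexity reduces the query complexity of envy-free division to $\Theta(\log(1/\varepsilon))$. The dependence on the number of agents is governed by the boundary condition. It is polynomial when free rooms are always accepted, and exponential when empty pieces are always refused. By Proposition 1, the exponential cost requires agents with different preferences.

We have not determined the base of the exponential for cake, or the degree of the polynomial for rent. It would also be interesting to know whether $\mathrm{poly}(d,\log(1/\varepsilon))$ queries suffice for cake when there are only a constant number of distinct preference types.
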